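\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{prob}[dfn]{Problem}
\renewcommand{\refname}{Bibliography}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Circle domains in a prescribed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
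Let $Y$ be a compact bordered Riemann surface of genus $g>1$, and let $X$ be a closed Riemann surface of the same genus into which $Y$ embeds conformally with non-dense image. We prove that there is exactly one pair, consisting of a complex projective structure on $X$ and a conformal embedding in the given homotopy class, for which the complement of $Y$ is a union of disjoint round discs. This extends the circle domain theorem of Koebe, Haas and Maskit to the case when the ambient Riemann surface is prescribed. The proof compares convex bodies in a hyperbolic end.
\end{abstract}

\section{Introduction}

\subsection{Theorems of Koebe, Haas and Maskit}

Consider a compact Riemann surface with boundary. Can its holes be filled so that all of them become round? In genus zero the answer is a classical theorem of Koebe.

\begin{thm}
Every compact bordered Riemann surface of genus zero is conformally equivalent to the complement of finitely many round discs in $\mathbb{CP}^1$ with disjoint closures. The discs are unique up to a M\"obius transformation.
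\end{thm}

Haas \cite{Haa} and Maskit \cite{Mas} extended this to higher genus.

\begin{thm}\label{HM}
Every compact bordered Riemann surface of genus $g>1$ is conformally equivalent to the complement of finitely many round discs with disjoint closures in a closed hyperbolic surface of genus $g$. The surface and the discs are unique up to isometry.
\end{thm}

He and Schramm \cite{HS} allowed countably many holes, and a proof of Koebe's conjecture for arbitrary planar domains was recently announced in \cite{OAI}. In Theorem~\ref{HM} and its extensions the closed surface is a part of the answer. We study what happens when it is a part of the data.

\subsection{Continuations of a bordered surface}

Let $S$ be a closed oriented surface of genus $g>1$. Let $\Sigma\subset S$ be the complement of $n>0$ smooth open discs with disjoint closures, which we call the \emph{holes}. Denote by $\cT(S)$ the Teichm\"uller space of $S$, and by $\cT(\Sigma)$ the reduced Teichm\"uller space of bordered Riemann surfaces marked by $\Sigma$. They are cells of dimensions $6g-6$ and $6g-6+3n$.

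For $Y\in\cT(\Sigma)$ and $X\in\cT(S)$, an \emph{embedding} $Y\to X$ is an injective holomorphic map of the interior of $Y$ that is homotopic, through the markings, to the inclusion $\Sigma\subset S$. It is \emph{strict} if its image is not dense. Let $\cM(Y)\subset\cT(S)$ be the set of surfaces into which $Y$ embeds. Oikawa \cite{Oik} proved that $\cM(Y)$ is compact and connected, and Masumoto and Shiba \cite{MS} proved that it is a closed ball.

The interior of $\cM(Y)$ is described by extremal length. Put
$$\SF(Y,X):=\sup_\gamma\frac{\EL_X(\gamma)}{\EL_Y(\gamma)},$$
where $\gamma$ runs over essential simple multicurves in $\Sigma$. The following is due to Kahn, Pilgrim and Thurston \cite[Theorem 2]{KPT}.

\begin{thm}\label{KPT}
The following are equivalent: there is a strict embedding $Y\to X$; the point $X$ is interior to $\cM(Y)$; $\SF(Y,X)<1$.
\end{thm}

Denote the set of such pairs by $\cU\subset\cT(\Sigma)\times\cT(S)$. It is open, because $\SF$ is continuous.

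At boundary points of $\cM(Y)$ the embeddings have a normal form, which goes back to Ioffe \cite{Iof}: the holes are horizontal slits of a quadratic differential. At interior points the embeddings are flexible; their space was studied by Fortier Bourque \cite{FB}. Theorem~\ref{HM} gives a normal form by circles at just one interior point.

\subsection{Projective circle domains}

Round discs make sense for every complex projective structure on $X$. We call an embedding $Y\to X$ \emph{circular} for such a structure if the complement of its image consists of $n$ disjoint embedded closed round discs.

\begin{prob}\label{problem}
Given $Y$ and $X$, is there a projective structure on $X$ admitting a circular embedding $Y\to X$? Is it unique?
\end{prob}

This is the continuous counterpart of the conjecture of Kojima, Mizushima and Tan \cite{KMT} on circle packings, with a conformal structure $Y$ in place of a contact graph. We have not seen it stated in this form. To our knowledge neither existence nor uniqueness was known, even for $n=1$. In contrast with packings, there is an obstruction, since a circular embedding is strict. We prove that it is the only one.

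\begin{thm}\label{main}
If $Y$ has a strict embedding into $X$, then there is a unique pair $(Z,f)$, where $Z$ is a projective structure compatible with $X$ and $f:Y\to X$ is an embedding that is circular for $Z$.
\end{thm}

\begin{crl}
Problem~\ref{problem} is solvable if and only if $\SF(Y,X)<1$. Closed projective surfaces containing $Y$ as a circle domain are parametrized, through their conformal structures, by the interior of $\cM(Y)$.
\end{crl}

We prove a more precise statement. Let $\cC$ be the space of projective structures on $S$ in which the closed holes are round, up to isotopies preserving $\Sigma$. Local coordinates on $\cC$ are given by the projective structure and the positions of $n$ round discs, so $\dim\cC=12g-12+3n$. Taking the conformal structures of $\Sigma$ and $S$ gives a smooth map $\Psi:\cC\to\cU$ between manifolds of equal dimension.

\begin{thm}\label{diffeo}
The map $\Psi:\cC\to\cU$ is a diffeomorphism.
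\end{thm}

\subsection{Related work and perspectives}

A related argument is Prosanov's proof of the realization theorem for ideal Fuchsian polyhedra \cite{Pro}. He describes a convex body by the distances from horospheres to a base plane and lets these distances vary. Convexity then dictates the sign of the second variation of the Hilbert--Einstein functional, and the proof ends with a study of what happens near infinity.

We use his picture of a convex body over a base, in a hyperbolic end that need not be Fuchsian. The base plane is replaced by Thurston's pleated surface, and the finite set of distances by a height function. Convexity gives a sign again: a quadratic functional on infinitesimal isometric deformations increases when the body grows. This permits a comparison argument of Sturm type between the base and the convex hull of a circle domain.

The estimate at the base, Lemma~\ref{base}, is a version of the theorem of Scannell and Wolf on grafting \cite{SW}; see also Schlenker \cite{Sch2} for smooth equivariant surfaces. Height functions come from Epstein \cite{Eps}, and maximal discs from Kulkarni and Pinkall \cite{KP}. The proof of Lemma~\ref{trivial} is Vekua's argument for infinitesimal bendings, and the count of zeros in Subsection~\ref{infrig} is an infinitesimal form of the index method of \cite{HS}.

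The division of the global argument into local injectivity, properness and connectedness was proposed for circle packings by Schlenker and Yarmola \cite{SY}, who proved properness in that setting. Rigidity of packings and patterns within a fixed projective structure is due to Bonsante and Wolf \cite{BW} and Schlenker \cite{Sch1}. Lam's comparison of discrete and smooth energies on tori \cite{Lam} suggested looking for a monotone quantity. We do not treat packings here.

It is natural to ask for a version of Theorem~\ref{main} in which the complementary components have arbitrary topology and are required to be Fuchsian. We leave this open, as well as the case of infinitely many holes.

\subsection{Overview of the paper}

Section~\ref{PG} fixes notation. In Section~\ref{HF} we define convex height functions and their infinitesimal deformations. In Section~\ref{SP} we join the base to the convex hull of a circle domain by a monotone family of convex bodies. Section~\ref{VA} contains the comparison argument, which shows that $\Psi$ is a local diffeomorphism. In Section~\ref{GL} we prove that $\Psi$ is proper and that $\cU$ is simply connected.

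\section{Projective geometry}\label{PG}

Until the end of Section~\ref{VA} we fix a projective structure on $X$, with developing map $\dev:\tilde X\to\mathbb{CP}^1$. All coordinates are projective. Integrals of densities are taken with respect to the area element of the coordinate.

\subsection{Round discs}

A \emph{disc} is an open subset of $\tilde X$ that $\dev$ maps homeomorphically onto a round disc. Write the complete metric of curvature $-1$ on a disc $D$ as $|dy|/F_D$. Then $F_D$ is a Hermitian polynomial
$$f(y)=f_0+2\Re(f_1y)+f_2|y|^2,\qquad 4(|f_1|^2-f_0f_2)=1,$$
which is positive exactly on $\dev(D)$. We regard Hermitian polynomials as densities of weight $(-\frac12,-\frac12)$ on the sphere. Their linear combinations then do not depend on the coordinate.

\begin{lm}\label{between}
If two discs $D$ and $D'$ meet, then $\dev$ is injective on $D\cup D'$. Every convex combination of $F_D$ and $F_{D'}$ is a positive multiple of $F_{D''}$ for a disc $D''\subset D\cup D'$.
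\end{lm}

\begin{proof}
The set $\dev(D)\cap\dev(D')$ is connected, so the two inverse branches of $\dev$ agree on it. A convex combination $f$ is positive somewhere, and $\{f>0\}\subset\dev(D\cup D')$. If this set were not a round disc, it would omit at most one point of the sphere. Then $\mathbb C$ would embed holomorphically into $\tilde X$, which is impossible.
\end{proof}

We say that $D''$ lies \emph{between} $D$ and $D'$. Next, suppose that discs $D_j$ contain a point $z$ and that $F_{D_j}\to f$ with $f(z)>0$. The inverse branches agree on overlaps, so $f=F_D$ for a disc $D\ni z$. Every point of $D$ lies in $D_j$ for large $j$. We call $D$ the \emph{limit} of the $D_j$.

\subsection{Infinitesimal deformations}

Identify $\mathfrak{sl}_2(\mathbb C)$ with vector fields $P(y)\partial_y$, $\deg P\le2$. It carries the invariant form $\langle P,Q\rangle=P'Q'-PQ''-P''Q$. For $P,Q$ of degree at most one,
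\begin{equation}\label{wr}
\langle P^2,Q^2\rangle=-2(PQ'-P'Q)^2 .
\end{equation}
These vector fields form a flat bundle over $X$. Its first cohomology $\cH$ is the tangent space to the space of projective structures. We represent classes by closed $1$-forms with $L^2$ coefficients and put
$$\Omega(\omega,\omega'):=\int_X\langle\omega\wedge\omega'\rangle .$$
This is a complex bilinear antisymmetric form on $\cH$.

Let $\cB=H^1(X,TX)$ be the space of classes of Beltrami differentials. Evaluating $\omega$ at $y=z$ and taking the $(0,1)$-part gives a Beltrami differential $\mu$, and thus a complex linear map $\pi:\cH\to\cB$. We use the following facts, see \cite{Hub}. The map $\pi$ is onto, and up to sign it is the differential of the projection to $\cT(S)$. Its kernel $\cV$ consists of the classes of the forms $\varphi(z)(y-z)^2dz$, where $\varphi$ is a holomorphic quadratic differential.

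By (\ref{wr}), the pairing of $\omega$ with such a form is $-4i\int\mu\varphi$. Hence $\Omega$ vanishes on $\cV$, and Serre duality gives the following.

\begin{lm}\label{dual}
For every nonzero $\tau_*\in\cV$ there is $m\in\cB$ such that $\Im\Omega(\tau_*,\tau)=1$ whenever $\pi(\tau)=m$.
\end{lm}

\section{Convex height functions}\label{HF}

\begin{dfn}
A \emph{height function} is a positive density $F$ on $X$ of weight $(-\frac12,-\frac12)$ and class $C^{1,1}$. We put
$$u=-\log F,\quad G=4F^2,\quad \sigma=G(u_{zz}-u_z^2),\quad c=Gu_{z\bar z},$$
and $\kappa(F):=\operatorname{ess\,sup}(|\sigma|+|c|)$. We call $F$ \emph{convex} if $\kappa(F)\le1$, and \emph{strictly convex} if $\kappa(F)<1$.
\end{dfn}

The functions $|\sigma|$ and $c$ do not depend on the coordinate, and $-c$ is the curvature of the metric $|dz|/F$. Passing from $F$ to $e^{-t}F$ multiplies $G$, $\sigma$ and $c$ by $k=e^{-2t}$.

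The geometric meaning, which is not needed in the proofs, is as follows. In the upper half-space, place at $z$ the horoball of diameter $2F(z)$. For convex $F$ these horoballs envelop a convex body, and $e^{-t}F$ corresponds to its $t$-neighborhood. The forms $\omega_\eta$ below describe infinitesimal isometric deformations of its boundary.

Consider the frame
$$e_+=(1-u_z(y-z))^2,\qquad e_0=(1-u_z(y-z))(y-z),\qquad e_-=(y-z)^2 .$$
With $\beta=(\sigma\,dz+c\,d\bar z)/G$, differentiation gives
\begin{equation}\label{frame}
\begin{gathered}
de_+=2u_ze_+dz-2e_0\beta,\qquad de_0=-e_+dz-e_-\beta,\\
de_-=-2e_0dz-2u_ze_-dz .
\end{gathered}
\end{equation}
Let $\eta=q\,dz+p\,d\bar z$ be an $L^2$ form with values in the canonical bundle, and put
\begin{equation}\label{omega}
\omega_\eta:=\eta e_-+G\bar\eta e_+=\eta\,(y-z)^2+4\bar\eta\,(F+F_z(y-z))^2 .
\end{equation}
Denote by $\cN(F)$ the real vector space of those $\eta$ for which $\omega_\eta$ is closed. By (\ref{frame}), the $e_0$- and $e_-$-components of $d\omega_\eta=0$ are
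\begin{equation}\label{cod}
p+\sigma\bar q-c\bar p=0,\qquad q_{\bar z}-p_z+2u_zp=0 .
\end{equation}
The $e_+$-component is conjugate to the second equation. It reads $\nabla(G\bar\eta)=0$, where $\nabla=d+2u_z\,dz$ is the Levi-Civita connection on vector fields. Note that $\pi[\omega_\eta]=[G\bar q]$.

For strictly convex $F$, the first equation in (\ref{cod}) determines $p$ as a real linear function of $q$, and $|p|\le\kappa(F)|q|$. Hence the \emph{energy} satisfies
\begin{equation}\label{energy}
E(\eta):=\int G(|q|^2-|p|^2)\ge(1-\kappa(F)^2)\int G|q|^2 .
\end{equation}
If $\omega$ and $\omega'$ have the form (\ref{omega}) for $(F,\eta)$ and $(F',\eta')$, then (\ref{wr}) gives
\begin{equation}\label{pair}
\langle\omega\wedge\omega'\rangle=-2(G'\eta\wedge\bar\eta'+G\bar\eta\wedge\eta')-32(FF'_z-F'F_z)^2\,\bar\eta\wedge\bar\eta' .
\end{equation}
Since $G\bar\eta\wedge\eta'$ is conjugate to $G\eta\wedge\bar\eta'$, it follows that
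\begin{equation}\label{impair}
\Im\langle\omega\wedge\omega'\rangle=-2(G'-G)\Im(\eta\wedge\bar\eta')-32\Im\big((FF'_z-F'F_z)^2\,\bar\eta\wedge\bar\eta'\big).
\end{equation}

\begin{dfn}
A strictly convex $F$ is \emph{regular} if the map $\cN(F)\to\cB$, $\eta\mapsto[G\bar q]$, is injective.
\end{dfn}

\begin{lm}\label{fred}
If $F$ is regular, then this map is bijective. Regularity is an open condition in $C^{1,1}$, and the inverse map depends smoothly on $F$.
\end{lm}

\begin{proof}
Consider the operator $Tq=q_{\bar z}-p_z+2u_zp$ from $L^2$ to $W^{-1,2}$, where $p=p(q)$. For functions supported in a chart, Plancherel's theorem gives
$$\|q\|_{L^2}\le\|2q_{\bar z}\|_{W^{-1,2}}+\|q\|_{W^{-1,2}},\qquad\|2p_z\|_{W^{-1,2}}\le\|p\|_{L^2}.$$
As $|p|\le\kappa(F)|q|$, a partition of unity yields $\|q\|\le C(\|Tq\|+\|Kq\|)$ with $K$ compact. The same holds with $p$ replaced by $\lambda p$, $0\le\lambda\le1$. All these operators are therefore semi-Fredholm of the same index. For $\lambda=0$ we get $\bar\partial$ on quadratic differentials, of real index $6g-6$.

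Thus $q\mapsto(Tq,[G\bar q])$ is Fredholm of index zero, and $F$ is regular exactly when this operator is invertible. It depends smoothly on $F$ in the operator norm.
\end{proof}

We also need to follow $e^{-t}F$ as $t\to\infty$. Let $T_k$ be the operator $T$ for $e^{-t}F$, and keep the factor $G$ of $F$. The operator
\begin{equation}\label{Tk}
q\mapsto(T_kq,[G\bar q])
\end{equation}
extends smoothly to $k=0$, where $p=0$ and $T_0=\bar\partial$. It is invertible there, because $[G\bar\varphi]=0$ implies $\int G|\varphi|^2=0$ for holomorphic $\varphi$.

\begin{lm}\label{trivial}
If $F$ is strictly convex, $\eta\in\cN(F)$ and $[\omega_\eta]=0$, then $\eta=0$.
\end{lm}

\begin{proof}
Write $\omega_\eta=d(We_++\zeta e_0+W'e_-)$ with coefficients in $W^{1,2}$. By (\ref{frame}),
$$\nabla W-\zeta\,dz=G\bar\eta,\qquad d\zeta=2W\beta+2W'dz,\qquad dW'-2u_zW'dz-\zeta\beta=\eta .$$
The first and the third equations show that the vector field $U=W-G\bar W'$ satisfies
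$$\nabla U=(\zeta-c\bar\zeta)\,dz-\bar\sigma\bar\zeta\,d\bar z .$$
Since $|\sigma|\le\kappa(F)(1-|c|)$, we get $|U_{\bar z}|\le\kappa(F)|U_z|+C|U|$ in every chart.

By the representation theorem of Bers and Nirenberg \cite{BN}, such a function is locally of the form $e^{h}\cdot(f\circ\chi)$, with $h$ continuous, $f$ holomorphic and $\chi$ a quasiconformal homeomorphism. So either $U\equiv0$, or its zeros are isolated and have positive indices. The latter is impossible, since the Euler characteristic of $S$ is negative.

Thus $U=0$, and then $\zeta=0$. The second equation now gives $W'=-\sigma\bar W'$. Hence $W'=0$, $W=0$ and $\eta=0$.
\end{proof}

\section{The space of convex bodies}\label{SP}

We describe a convex body by the discs whose half-spaces it avoids.

\subsection{Convex families of discs}

\begin{dfn}
A family $\cD$ of discs is \emph{convex} if it is invariant under deck transformations, is closed under limits, and contains all discs between any two of its members that meet. We put $F_\cD(z):=\sup\{F_D(z):z\in D\in\cD\}$, and $F_\cD(z)=0$ if there is no such disc.
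\end{dfn}

By the Schwarz lemma, $F_\cD$ is at most the reciprocal of the Poincar\'e density of $X$.

\begin{lm}\label{touch}
Let $\cD$ be convex and $F=F_\cD$.

(i) If $F(z)>0$, the supremum is attained at a unique disc $D_z$. In a coordinate $y$ with $y(z)=0$ and $D_z=\{|y|<1\}$, the polynomial of every disc of $\cD$ containing $z$ satisfies $f_2\le-f_0$.

(ii) On $\{F>0\}$ the density $F$ is locally $C^{1,1}$, and $|\sigma|+|c|\le1$ almost everywhere. In a fixed finite atlas, $|F_z|$ is bounded independently of $\cD$, and the second derivatives are bounded in terms of a positive lower bound for $F$.
\end{lm}

\begin{proof}
(i) Take a coordinate centered at $z$, and rescale the polynomials of discs $D\ni z$ in $\cD$ to the form $1+2\Re(by)+a|y|^2$. The pairs $(a,b)$ form a convex set, and $(2F_D(z))^{-2}=|b|^2-a$. This function is bounded below by a positive constant, strictly convex in $b$ and linear in $a$. Taking midpoints shows that every minimizing sequence is Cauchy. So the minimum exists and is unique. In the coordinate of the statement it is attained at $(a,b)=(-1,0)$, and the first order condition there is $a\le-1$.

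(ii) In a chart we have, for some $b=b(z)$ and with $w=y-z$,
$$F_{D_z}(y)=F(z)|1+bw|^2-\frac{|w|^2}{4F(z)} .$$
By Lemma~\ref{between}, $F_{D_z}\le F\le C$ on a disc $|w|\le r$ of uniform size. Therefore
$$\big(F(z)+F(z)|b|r\big)^2\le CF(z)+r^2/4 ,$$
so $F(z)|b|$ is uniformly bounded. The function $F$ is lower semicontinuous. Where it is bounded from below, $b$ is bounded, and $D_z$ contains a neighborhood of $z$ of uniform size. In particular, $z\in D_y$ for all $y$ uniformly close to $z$.

Pass to the coordinate from (i). If $D\in\cD$ contains $z$, then $a\le-1$, and the Cauchy--Schwarz inequality gives
$$F_D(y)\le\frac{1-|y|^2+2|b||y|}{2\sqrt{1+|b|^2}}\le\frac{1+|y|^2}2\qquad\text{for }y\in D .$$
Applying this to $D_y$, we obtain on a uniform neighborhood of $z$
$$\tfrac12(1-|y|^2)\le F(y)\le\tfrac12(1+|y|^2).$$
These two-sided bounds give the $C^{1,1}$ estimate, and $F_z=Fb$ in the original chart. At a point of twice differentiability they give $|F_{yy}|+|F_{y\bar y}|\le\frac12$, which is the inequality $|\sigma|+|c|\le1$.
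\end{proof}

Let $\cD_0$ be the family of all discs, and $F_0=F_{\cD_0}$. Then $|dz|/F_0$ is the Thurston metric of the projective structure. Its curvature lies in $[-1,0]$ almost everywhere, see \cite{KP} and \cite{Dum}. In our notation,
\begin{equation}\label{thurston}
c\ge0\quad\text{for }F_0 .
\end{equation}

\subsection{From the base to the convex hull}

Suppose now that $Y\subset X$ is the complement of $n$ open round discs with disjoint closures. Let $\tilde Y$ be its preimage in $\tilde X$; it is a closed set.

For $x\in\tilde X$, take the coordinate of Lemma~\ref{touch}(i) for the family $\cD_0$ at the point $x$. It is unique up to rotation and depends continuously on $x$. For a Hermitian polynomial $f$ written in this coordinate, and for $s\in[0,1]$, put
$$\ell_{x,s}(f):=f_0+(1-s)f_2 .$$
This linear functional corresponds to a point of hyperbolic space that slides from the base to the ideal point $x$, like a point on a lateral edge of a prism in \cite{Pro}. Define
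$$\cD_s:=\{D:\ \ell_{x,s}(F_D)\le0\ \text{ for all }x\in D\cap\tilde Y\},\qquad F_s:=F_{\cD_s}.$$
For $x\in D$ we have $f_2\le-f_0<0$. So the families decrease in $s$, the notation agrees with the previous one for $s=0$, and $\cD_1$ consists of the discs that miss $\tilde Y$. Thus $F_1=F_D$ on each hole $D$, and $F_1=0$ on $Y$.

\begin{lm}\label{family}
The families $\cD_s$ are convex. For $s<1$ the density $F_s$ is a convex height function. For each $z$, the value $F_s(z)$ is continuous and non-increasing in $s\in[0,1]$.
\end{lm}

\begin{proof}
Invariance and closedness under limits are clear. Let $D''$ lie between $D,D'\in\cD_s$, and let $x\in D''\cap\tilde Y$. If $x\in D\cap D'$, then $\ell_{x,s}(F_{D''})\le0$ by linearity.

Otherwise we may assume that $x\in D$ and $F_{D'}(x)\le0$. Let $f$ be the point of the segment $[F_D,F_{D'}]$ with $f_0=0$. The preceding points of the segment define discs containing $x$, so their coefficients $f_2$ are negative. Hence $\ell_{x,s}(f)\le0$. As $F_{D''}$ is a positive multiple of a point of $[F_D,f]$, we get $\ell_{x,s}(F_{D''})\le0$. So $\cD_s$ is convex.

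For a very small disc and a point $x$ in it, $f_0/|f_2|$ is small. So for $s<1$ all small discs belong to $\cD_s$. Then $F_s>0$, and Lemma~\ref{touch} applies.

Let $s_j\uparrow s$ and $F_{s_j}(z)\downarrow L$. If $L>0$, the maximal discs at $z$ have bounded coefficients, and a subsequence has a limit in $\cD_s$. So $F_s(z)=L$. This also holds trivially for $L=0$.

For continuity from the right, let $s<1$ and $z\in D\in\cD_s$. Take a positive definite Hermitian polynomial $h$. For small $\varepsilon>0$, the polynomial $F_D-\varepsilon h$ defines a disc $D_\varepsilon\ni z$ with compact closure in $D$. On the compact set $\overline{D_\varepsilon}\cap\tilde Y$ we have
$$\ell_{x,s}(F_D-\varepsilon h)\le-\varepsilon\,\ell_{x,s}(h)<0 .$$
Thus $D_\varepsilon\in\cD_{s'}$ for $s'$ close to $s$. Finally, $F_{D_\varepsilon}(z)\to F_D(z)$ as $\varepsilon\to0$.
\end{proof}

By the bounds in Lemma~\ref{touch}(ii), the map $s\mapsto F_s$ is continuous in $C^1$ for $s<1$. For the same reason $F_s\to F_1$ in $C^1$ on compact subsets of the holes.

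\begin{dfn}
A \emph{monotone path} is a family $F^\lambda$, $\lambda\in[0,1]$, of strictly convex height functions such that $-\log F^\lambda$ is piecewise linear and non-decreasing in $\lambda$.
\end{dfn}

\begin{lm}\label{path}
For $s<1$ and $t>0$ there is a monotone path from $e^{-t}F_0$ to $e^{-t}F_s$.
\end{lm}

\begin{proof}
Subdivide $[0,s]$ finely, and interpolate the functions $-\log F_{s_j}$ linearly. The quantities $\sigma$ and $c$ are affine in the second derivatives of $u$, with coefficients depending continuously on $u$ and $u_z$. Consecutive functions are $C^1$-close and uniformly bounded in $C^{1,1}$. So $\kappa<e^{2t}$ along the whole path if the subdivision is fine enough. Now multiply by $e^{-t}$.
\end{proof}

\section{The variational approach}\label{VA}

\subsection{A monotone functional}

Let $F$ be regular and $m\in\cB$. Let $\eta,\eta'\in\cN(F)$ be the elements over $m$ and $im$, and let $\tau,\tau'\in\cH$ be the classes of $\omega_\eta,\omega_{\eta'}$. Put $E(F,m):=E(\eta)$ and
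\begin{equation}\label{I}
I(F,m):=-\Re\Omega(\tau,\tau')=8\int G\Im(q\bar q'-p\bar p').
\end{equation}
The second equality follows from (\ref{pair}). This functional plays the role of the second variation of the Hilbert--Einstein functional.

\begin{lm}\label{mono}
Along a smooth family of regular height functions,
$$\dot I=8\int\dot u\,G\,\big(|q|^2-|p|^2+|q'|^2-|p'|^2\big).$$
In particular, $\dot I\ge0$ if $\dot u\ge0$.
\end{lm}

\begin{proof}
Fix $\hat m\in\cH$ with $\pi(\hat m)=m$. The classes $\tau+i\tau'$ and $\tau-\hat m$ lie in $\cV$, on which $\Omega$ vanishes. Therefore
$$I=-\Im\Omega(\tau,\tau+i\tau')=-\Im\Omega(\hat m,\tau)-\Im\Omega(i\hat m,\tau').$$
Let $\tau_\varepsilon$ be the class over $m$ for a nearby member of the family. Then $\tau_\varepsilon-\tau\in\cV$, so the first summand changes by
$$-\Im\Omega(\hat m,\tau_\varepsilon-\tau)=-\Im\Omega(\tau,\tau_\varepsilon).$$
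Apply (\ref{impair}). Its last term is $O(\varepsilon^2)$, the density $G$ changes by $-2\varepsilon\dot uG+O(\varepsilon^2)$, and $\Im(\eta\wedge\bar\eta)$ is $-2(|q|^2-|p|^2)$ times the area element. The change is thus $8\varepsilon\int\dot uG(|q|^2-|p|^2)+o(\varepsilon)$. The second summand is treated in the same way.
\end{proof}

\begin{lm}\label{base}
If $F$ is strictly convex and $c\ge0$, then $F$ is regular and $I(F,m)\ge0$ for all $m$.
\end{lm}

\begin{proof}
Let $\eta,\eta'\in\cN(F)$ be any two elements with $[G\bar q']=i[G\bar q]$. The form $\psi=G(\bar\eta+i\bar\eta')$ satisfies $\nabla\psi=0$, and its $(0,1)$-part has zero class in $\cB$. So there are a vector field $W\in W^{1,2}$ and a function $\zeta$ with $\nabla W-\psi=\zeta\,dz$. The connection $\nabla$ preserves the norm $|W|^2/G$, and Stokes' theorem gives
$$\int G^{-1}\overline{\nabla W}\wedge\psi=0,\qquad\int G^{-1}\nabla W\wedge\overline{\nabla W}=-2\int G^{-1}u_{z\bar z}|W|^2\,dz\wedge d\bar z .$$
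Expanding $(\nabla W-\psi)\wedge\overline{(\nabla W-\psi)}$, we obtain
\begin{align*}
\int G^{-1}\big(|\zeta|^2+2u_{z\bar z}|W|^2\big)&=\int G\big(|\bar p+i\bar p'|^2-|\bar q+i\bar q'|^2\big)\\
&=2\int G\Im(q\bar q'-p\bar p')-E(\eta)-E(\eta').
\end{align*}
The left-hand side is non-negative. If $[G\bar q]=0$, we may take $\eta'=0$. Then $E(\eta)\le0$, so $\eta=0$, and $F$ is regular. The general case gives $I\ge4(E(\eta)+E(\eta'))\ge0$.
\end{proof}

For a density $F\ge0$ that is positive on an open set, put
$$N(F,m):=\max_{\varphi\ne0}\ \Big|\int m\varphi\Big|^2\Big/\int G|\varphi|^2 ,$$
where $\varphi$ runs over holomorphic quadratic differentials. This number is finite and does not increase when $F$ increases.

\begin{lm}\label{bound}
Let $F$ be a convex height function and $t_0\ge0$. Suppose that $e^{-t}F$ is regular and $I(e^{-t}F,m)\ge0$ for all $t\ge t_0$. Then for $t_1>t_0$
$$\int_{t_0}^{t_1}E(e^{-t}F,m)\,dt\le2N(F,m)\cosh2t_1 .$$
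\end{lm}

\begin{proof}
Write $I(t)=I(e^{-t}F,m)$, $N=N(F,m)$ and $k=e^{-2t}$. Let $\varphi$ be the holomorphic quadratic differential with $[G\bar\varphi]=m$. Then $N=\int G|\varphi|^2$. The solutions for $e^{-t}F$ over $m$ and $im$ satisfy
$$kq=\varphi+r,\qquad kq'=-i\varphi+r',$$
where $r$ and $r'$ are orthogonal to all holomorphic quadratic differentials with the weight $G$. By (\ref{energy}), both energies are at least $(1-k^2)N/k$. Lemma~\ref{mono} gives
$$\frac{dI}{dt}\ge16N\Big(\frac1k-k\Big)=\frac d{dt}\big(16N\cosh2t\big).$$

The operator (\ref{Tk}) is smooth in $k$ and invertible at $k=0$. So $r$, $r'$, $kp$ and $kp'$ are $O(k)$ in $L^2$. By (\ref{I}) and orthogonality, $I(t)=8N/k+O(k)$. Thus $I(t)-16N\cosh2t$ is non-decreasing and tends to zero as $t\to\infty$. It is therefore non-positive. Finally, by Lemma~\ref{mono},
$$8\int_{t_0}^{t_1}E\,dt\le I(t_1)-I(t_0)\le16N\cosh2t_1 .\qedhere$$
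\end{proof}

\subsection{The comparison argument}

\begin{prop}\label{sturm}
Let $F^\lambda$ be a monotone path such that $c\ge0$ for $F^0$. Then $e^{-t}F^\lambda$ is regular and $I(e^{-t}F^\lambda,m)\ge0$ for all $\lambda\in[0,1]$, $t\ge0$ and $m\in\cB$.
\end{prop}

\begin{proof}
Call $\lambda$ \emph{good} if $e^{-t}F^\lambda$ is regular for all $t\ge0$. This means that the operator (\ref{Tk}) is invertible for all $k\in[0,1]$, which is an open condition on $\lambda$. By Lemma~\ref{base}, $0$ is good. By Lemmas~\ref{base} and~\ref{mono}, $I\ge0$ on every initial interval of good values. So it is enough to show that all values are good.

Let $\lambda_*>0$ be the first value that is not good. For some $t_*\ge0$ there is a nonzero $\eta_*\in\cN(e^{-t_*}F^{\lambda_*})$ whose class $\tau_*$ lies in $\cV$. By Lemma~\ref{trivial}, $\tau_*\ne0$. Choose $m$ as in Lemma~\ref{dual}.

For $\lambda<\lambda_*$ and $t\in[t_*,t_*+1]$, apply (\ref{impair}) to $\eta_*$ and to the element of $\cN(e^{-t}F^\lambda)$ over $m$. The two height functions differ by $O(\lambda_*-\lambda+t-t_*)$ in $C^1$, and $\kappa$ stays away from $1$ along the path. Using (\ref{energy}), we get
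$$1\le C(\lambda_*-\lambda+t-t_*)\,E(e^{-t}F^\lambda,m)^{1/2}.$$
Hence the integral of $E$ over $[t_*,t_*+1]$ tends to infinity as $\lambda\uparrow\lambda_*$. This contradicts Lemma~\ref{bound}.
\end{proof}

Now we return to the densities $F_s$ of a circle domain $Y\subset X$. By (\ref{thurston}), Lemma~\ref{path} and Proposition~\ref{sturm}, $e^{-t}F_s$ is regular with $I\ge0$ for all $s<1$ and $t>0$. Since $F_s\ge F_1$, Lemma~\ref{bound} gives a bound independent of $s$:
\begin{equation}\label{uniform}
\int_0^1E(e^{-t}F_s,m)\,dt\le2N(F_1,m)\cosh2<\infty .
\end{equation}

The last expression in (\ref{omega}) also makes sense for $F=F_1$, with $F=F_z=0$ on $Y$. The algebraic identity (\ref{impair}) remains valid in this case.

\begin{prop}\label{key}
Let $\eta_*$ be bounded, and let $\omega_*$ be given by (\ref{omega}) with $F=F_1$ and $\eta=\eta_*$. If $\omega_*$ is closed and $[\omega_*]\in\cV$, then $[\omega_*]=0$.
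\end{prop}

\begin{proof}
Otherwise choose $m$ for $[\omega_*]$ as in Lemma~\ref{dual}. Let $s<1$, $0<t\le1$ and $F'=e^{-t}F_s$, and let $\eta\in\cN(F')$ be the element over $m$. We work in a fixed finite atlas. By (\ref{impair}),
$$1\le C\,\|\Theta_{s,t}\|_{L^2}\,\|F'\eta\|_{L^2},\qquad\Theta_{s,t}:=\frac{|F'^2-F_1^2|+|F_1F'_z-F'(F_1)_z|^2}{F'} .$$

We have $F_1\le F_s$, and the gradients are uniformly bounded by Lemma~\ref{touch}. Hence $\Theta_{s,t}\le CF_s$. As $s\to1$, this tends to zero on $Y$. In the holes $F_s\to F_1$ locally in $C^1$, so there $\Theta_{s,t}\to2F_1\sinh t$. By dominated convergence,
$$\limsup_{s\to1}\|\Theta_{s,t}\|_{L^2}\le Ct .$$

Since $\kappa(F')\le e^{-2t}$, inequality (\ref{energy}) gives $\|F'\eta\|^2_{L^2}\le CE(F',m)/t$. Therefore
$$\liminf_{s\to1}E(e^{-t}F_s,m)\ge\frac1{Ct},$$
with $C$ independent of $t$. By Fatou's lemma this contradicts (\ref{uniform}).
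\end{proof}

\subsection{Infinitesimal rigidity}\label{infrig}

\begin{prop}\label{local}
The map $\Psi$ is a local diffeomorphism.
\end{prop}

\begin{proof}
The dimensions agree, so we show that $d\Psi$ is injective. Represent a tangent vector to $\cC$ by a smooth family of developing maps, and let $\xi$ be its derivative, regarded as a vector field on $\tilde X$. Under deck transformations $\xi$ changes by M\"obius fields, and this cocycle is the corresponding class $\tau\in\cH$. The holes stay round. So for each lifted hole $D$ there is a M\"obius field $R_D$ such that $\xi-R_D$ is tangent to $\partial D$. The tangent vector is zero if $\xi$ is the sum of a M\"obius field and an invariant field tangent to $\partial\tilde Y$.

Suppose that the vector lies in the kernel of $d\Psi$. Since $X$ is stationary, $\tau\in\cV$. Since $Y$ is stationary, $\bar\partial\xi$ coincides on $Y$ with $\bar\partial$ of a smooth field tangent to $\partial Y$. Subtracting an extension of this field, we may assume that $\xi$ is holomorphic on $\tilde Y$. By reflection, $\xi|_{\tilde Y}$ extends holomorphically across $\partial\tilde Y$.

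\emph{First we prove that $\tau=0$.} For a holomorphic field $v$, let $jv(z)$ be the M\"obius field with the same $2$-jet as $v$ at $z$. Then $d(jv)=\frac12v'''(z)(y-z)^2dz$.

Take a lifted hole $D$ and a coordinate in which it is the unit disc. Let $*$ be the antilinear reflection of vector fields in $\partial D$, that is, $v^*(y)=-y^2\,\overline{v(1/\bar y)}$. The field $\xi-R_D$ is fixed by $*$. Its Laurent expansion gives $\xi-R_D=v+v^*$ near $\partial D$, with $v$ holomorphic on $\overline D$. Define a section $\mathbf s$ of the flat bundle by
$$\mathbf s=j\xi\ \text{ on }\tilde Y,\qquad\mathbf s=R_D+jv+(jv)^*\ \text{ on }D .$$
We do this for one lift of each hole, and extend to the other lifts using the cocycle of $\xi$. The section is continuous and piecewise smooth, so $d\mathbf s$ is a closed form on $X$ representing $\pm\tau$.

On $Y$ we have $i\,d\mathbf s=\eta_*(y-z)^2$ with $\eta_*=\frac i2\xi'''dz$. On $D$, the reflection of $(y-z)^2$ is $-(1-\bar zy)^2$, whence
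$$i\,d\mathbf s=\eta_*(y-z)^2+\bar\eta_*(1-\bar zy)^2,\qquad\eta_*=\tfrac i2v'''dz .$$
Here $F_1=(1-|z|^2)/2$, so $1-\bar zy=2(F_1+(F_1)_z(y-z))$. Thus $i\,d\mathbf s$ has the form required in Proposition~\ref{key}. As $\cV$ is a complex subspace, we conclude that $\tau=0$.

\emph{Next we prove that the tangent vector is zero.} After subtracting a M\"obius field, $\xi$ descends to $X$ and is holomorphic on $Y$. Suppose that it does not vanish identically on $Y$.

On a boundary circle, the normal component of $\xi$ equals that of $R_D$. It is a trigonometric polynomial of degree at most one, so it is identically zero or has at most two zeros. The line spanned by $\xi$ extends continuously through the zeros of $\xi$ on the circle. It is either always tangent to the circle, or tangent at most twice. Hence its total rotation relative to the tangent line is at most $2\pi$ in absolute value.

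Count the zeros of $\xi$ in $Y$, with weight $\frac12$ on the boundary. By the argument principle their number is at most $\chi(\Sigma)+n=\chi(S)<0$, which is absurd. So $\xi=0$ on $Y$, and the tangent vector is zero.
\end{proof}

\section{The global argument}\label{GL}

\subsection{The behavior of $\Psi$ near infinity}

When a projective structure diverges, round discs collapse onto horizontal slits. The next lemma makes this precise; see \cite{Dum} for related asymptotics.

\begin{lm}\label{thin}
Let $X_j\to X$. Let $Z_j$ be projective structures on $X_j$ whose Schwarzian derivatives relative to the Fuchsian structures are $-\frac12\lambda_j^2\varphi_j$, where $\lambda_j\to+\infty$ and $\varphi_j\to\varphi\ne0$. Let $D_j$ be discs for $Z_j$ whose closures converge to a compact set $\Lambda\subset\tilde X$. Then $\Lambda$ meets only countably many horizontal trajectories of $\varphi$.
\end{lm}

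\begin{proof}
Near a point where $\varphi\ne0$, take natural coordinates $w$ of $\varphi_j$ on a fixed rectangle. In them the Schwarzian derivative of the developing map is $-\lambda_j^2/2+O(1)$. By the Liouville--Green approximation \cite[Chapter 6]{Olv}, the associated linear equation has solutions $e^{\pm\lambda_jw/2}(1+o(1))$ on this rectangle. Their ratio is the developing map, up to a M\"obius transformation. So on a smaller rectangle $Q$ this map equals $e^{\lambda_jw_j}$, for a coordinate $w_j=w+o(1)$.

Let $B=\{f>0\}$ be the image of $D_j$. It meets each circle $|y|=\mathrm{const}$ in the empty set, the whole circle, or an arc centered on the ray $\{f_1y>0\}$; if $f_1=0$, take any ray. It meets this ray in an interval. Hence any two points of $B\setminus\{0,\infty\}$ are joined in $B$ by a circular arc, a radial segment and another circular arc. Along this path $|y|$ is monotone, and $\arg y$ varies by at most $2\pi$.

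Take two points of $D_j$ in a fixed rectangle compactly contained in $Q$, and join their images by such a path. For large $j$, its lift starting at the first point stays in $Q$. It also stays in $D_j$, on which the developing map is injective, so it ends at the second point. Thus the values of $\Im w_j$ at the two points differ by at most $2\pi/\lambda_j$.

In the limit, $\Lambda$ meets the inner rectangle within one horizontal line. Countably many such rectangles cover the complement of the zeros of $\varphi$.
\end{proof}

\begin{prop}\label{proper}
The map $\Psi:\cC\to\cU$ is proper.
\end{prop}

\begin{proof}
Let $f_j:Y_j\to X_j$ be circular embeddings for structures $Z_j$, and let $(Y_j,X_j)\to(Y,X)\in\cU$. We represent $Y_j$ and $X_j$ by smoothly converging complex structures, and pass to subsequences freely. In this proof $Y_j$ and $Y$ denote the open surfaces.

By the Schwarz lemma, $f_j$ converges locally uniformly to a holomorphic map $f:Y\to X$ in the same homotopy class. It is not constant, so it is an embedding. Let $\Sigma'\subset Y$ be the complement of open collars of the ends. Then $X\setminus f(\Sigma')$ consists of $n$ discs $\Delta_i$ with disjoint closures. For large $j$, each $\Delta_i$ contains one hole of $f_j$. These holes converge to continua $\Lambda_i\subset\Delta_i$. Put $\Lambda=\bigcup\Lambda_i$.

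The set $f(Y)$ misses $\Lambda$. On the component of $X\setminus\Lambda$ that contains it, the maps $f_j^{-1}$ converge to an inverse of $f$. So $f(Y)$ equals this component.

\emph{Suppose that the Schwarzian derivatives of $Z_j$ are unbounded.} Normalize them as in Lemma~\ref{thin}, with $\int|\varphi|=1$. Almost every horizontal trajectory of $\varphi$ is complete and avoids $\Lambda$. Its lifts are unbounded geodesics of $|\varphi|$, so it cannot stay in one $\Delta_i$. It follows that $f(Y)=X\setminus\Lambda$, and that this set has full measure.

Let $f':Y\to X$ be a strict embedding, and put $h=f'\circ f^{-1}$. The map $h$ has a lift commuting with the deck transformations. This lift moves points by at most a constant $C$ in the metric $|\varphi|$. Indeed, $\Sigma'$ is compact, and both $f$ and $f'$ send each collar into a disc with bounded lifts.

Horizontal segments minimize length in $\tilde X$. So if $\|dh\|$ is the norm of the derivative in the metric $|\varphi|$, its integral along a horizontal segment of length $L$ in $f(Y)$ is at least $L-2C$. The horizontal flow on the orientation double cover preserves area. Averaging over the initial points and letting $L\to\infty$, we get
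$$1\le\int_X\|dh\|\,|\varphi|\le\Big(\int_X\|dh\|^2|\varphi|\Big)^{1/2}=\Big(\int_{f'(Y)}|\varphi|\Big)^{1/2}.$$
Thus $f'(Y)$ is dense, a contradiction.

\emph{Hence $Z_j$ converges to a projective structure $Z$ on $X$.} Lift the $i$-th holes to a fixed compact subset of $\tilde X$. The inverse branches of the developing maps on their images are uniformly Lipschitz in the spherical metric. These images converge to a point, to a closed round disc, or to the whole sphere. The limit carries a continuous inverse branch of $\dev$, so it is not the sphere.

Therefore each $\Lambda_i$ is a point or an embedded closed round disc, and $f(Y)=X\setminus\Lambda$. Since $Y$ has no punctures, points do not occur. So $f$ is circular for $Z$, and the sequence converges in $\cC$.
\end{proof}

\subsection{The proof of Theorems \ref{main} and \ref{diffeo}}

\begin{lm}\label{top}
The space $\cC$ is non-empty and connected. The space $\cU$ is connected and simply connected.
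\end{lm}

\begin{proof}
Any projective surface contains $n$ small disjoint round discs, so $\cC$ is non-empty. Given a point of $\cC$, mark a point in each hole and shrink the holes towards these points through round discs. Projective structures on $S$ with $n$ marked points form an affine bundle over the Teichm\"uller space of the punctured surface, so they form a connected space. Along a compact path in this space, small round discs about the marked points can be chosen continuously. Thus $\cC$ is connected.

Represent $\cT(\Sigma)$ by a continuous family of Riemannian metrics on $\Sigma$. Choose an isotopy of smooth embeddings $\iota_r:\Sigma\to\Sigma$, $r\in[0,1)$, that starts at the identity and shrinks $\Sigma$ towards a spine, so that the area of $\iota_r(\Sigma)$ tends to zero. Let $Y_r\in\cT(\Sigma)$ be the pullback of $Y$ by $\iota_r$. It embeds conformally into $Y$. Hence $(Y,X)\in\cU$ implies $(Y_r,X)\in\cU$.

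Let $A\subset\cT(\Sigma)$ and $B\subset\cT(S)$ be closed balls. For $Y\in A$, $X\in B$ and a simple multicurve $\gamma$ in $\Sigma$, denote by $l_Y(\gamma)$ and $l_X(\gamma)$ the minimal lengths in the chosen metric of $Y$ and in the hyperbolic metric of $X$. By compactness of $A$, of $B$ and of the space of projective measured laminations,
$$\EL_X(\gamma)\le C\,l_X(\gamma)^2\le C'\,l_Y(\gamma)^2\le C'\operatorname{area}(\iota_r\Sigma)\,\EL_{Y_r}(\gamma).$$
By Theorem~\ref{KPT}, for $r$ close to $1$ the map $(Y,X)\mapsto(Y_r,X)$ sends all of $A\times B$ into $\cU$.

Every compact subset $K\subset\cU$ lies in some $A\times B$. The inclusion of $K$ is then homotopic in $\cU$ to a map that factors through the contractible space $A\times B$. So $\cU$ is connected and simply connected.
\end{proof}

By Propositions~\ref{local} and~\ref{proper}, $\Psi$ is a covering. By Lemma~\ref{top} it has one sheet. This proves Theorem~\ref{diffeo} and the existence part of Theorem~\ref{main}.

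It remains to prove uniqueness. Let $(Z,f)$ and $(Z',f')$ be two solutions for the same $Y$ and $X$. By reflection, $f$ and $f'$ are smooth up to the boundary, and they extend to diffeomorphisms $S\to X$. These are homotopic to the marking, because $\pi_1(\Sigma)\to\pi_1(S)$ is onto. Pulling back $Z$ and $Z'$ gives two points of $\cC$ over $(Y,X)$, which must coincide.

Hence there is a projective isomorphism $(X,Z)\to(X,Z')$, homotopic to the identity, that takes $f(Y)$ to $f'(Y)$ and respects the markings by $\Sigma$. A conformal automorphism of $X$ or of $Y$ that is homotopic to the identity is the identity. Therefore $Z=Z'$ and $f=f'$, and Theorem~\ref{main} is proved.

\end{document}
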